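\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\key}{\kappa}
\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\hybrid}{\mathfrak{H}}
\newcommand{\cone}{\mathcal{H}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Schubert positive Kohnert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which southwest diagrams have Schubert positive Kohnert polynomials, or equivalently, which flagged Schur modules of northwest shape have Schubert positive characters. The criterion compares the length of each gap in a column with the number of columns that cover it, and it shows that the Newton polytope is the only obstruction to positivity. For the proof we construct an uncountable family of Kohnert bases, ordered by positivity, that runs from the Schubert polynomials to the Demazure characters. Multiplication by a dominant monomial is positive in every one of these bases, and moves polynomials toward the Schubert end of the family. We solve the classification problem for all of these bases at once. As applications, we obtain the Schubert positivity of skew polynomials conjectured by Assaf and Searles, and we find all dominant monomials whose product with a given Demazure character is Schubert positive.
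\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Schur positivity has two standard analogues for polynomials that are not symmetric. Nonnegative sums of Demazure characters \cite{Dem74} are the characters of Borel modules filtered by Demazure modules. Nonnegative sums of Schubert polynomials \cite{LS82} represent effective cycles on flag varieties. The second property implies the first \cite{LS90,RS95}. It is also harder to detect, since the crystal operators that isolate Demazure characters break a Schubert polynomial into several pieces.

Assaf and Searles \cite{AS22} placed both bases in one framework by running Kohnert's algorithm \cite{Koh91} on an arbitrary diagram. They sought further \emph{Kohnert bases} that behave like these two, and they made one conjecture for each kind of positivity. The first, proved by Assaf \cite{Ass22}, is that the Kohnert polynomial of a \emph{southwest} diagram is a nonnegative sum of Demazure characters. Armon, Assaf, Bowling and Ehrhard \cite{AABE23} then identified these polynomials with the characters of the flagged Schur modules studied by Magyar \cite{Mag98} and by Reiner and Shimozono \cite{RS98}. The second conjecture is that the \emph{skew polynomials}, which come from particular southwest diagrams, are Schubert positive.

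Some Schubert positive southwest diagrams have long been known. Rothe diagrams give the Schubert polynomials themselves \cite{KP04}, and left justified diagrams give Schubert polynomials in the vexillary case \cite{LS85,Mac91}. Anderson \cite{And24} conjectured Schubert positivity for another, recursively defined, class of flagged Schur characters. On the other hand, the single column with cells in rows $1$ and $3$ is not Schubert positive.

In this paper we settle the question for all southwest diagrams. Suppose that a column $C$ has a cell in row $p$, no cells in rows $p+1,\ldots,j$, and some cell above row $j$. Say that a column \emph{covers} this gap if it has no cell above row $j$ and meets every row $i\le p$ that $C$ meets. We prove in Theorem~\ref{thm:main} that \emph{the Kohnert polynomial of a southwest diagram is Schubert positive if and only if every such gap is covered by at least $j-p$ columns}. When the condition fails, no Schubert positive polynomial even has the same Newton polytope.

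Magyar's recurrence computes these polynomials, but it passes through polynomials that are not Schubert positive. We therefore need to measure how far a polynomial is from being Schubert positive. For each sequence $d$ of nonnegative integers we define a Kohnert basis of \emph{hybrid polynomials}. The zero sequence gives Schubert polynomials, any positive sequence gives Demazure characters, and the basis for $d$ expands nonnegatively in the basis for $d'$ whenever $d\le d'$. We show that multiplication by $x_1\cdots x_k$ preserves positivity in each basis, and moreover lowers either $d_k$ or $d_{k-1}$ by one, as we choose. Our criterion extends to a complete classification for every $d$.

At the Schubert end of the family, positivity of multiplication by $x_1\cdots x_k$ is a consequence of the Pieri rule \cite{LS82,Sot96}. At the Demazure end, it is the character form of the excellent filtration theorem of Polo and Mathieu \cite{Pol89,Mat89} for the general linear group. One elementary induction gives both of these, along with the Demazure positivity of Schubert polynomials and all of the intermediate statements. The argument commutes operators without introducing signs, a method used for Schubert polynomials by Nadeau, Spink and Tewari \cite{NST24}. For the necessity of the criterion, we combine the Newton polytopes found by Fink, M\'esz\'aros and St.~Dizier \cite{FMS18} with a positivity theorem of Bergeron and Sottile \cite{BS98}.

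The conjecture on skew polynomials is a short consequence of the classification. We also obtain exact inequalities for the Schubert positivity of a dominant monomial times a Demazure character. All of our results concern characters. The proofs compute the expansions by a recursion with no subtraction, but we do not give a closed formula for the coefficients or construct filtrations of modules.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Southwest diagrams}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{sec:operators} we collect identities among divided difference operators. In Section~\ref{sec:kohnert} we recall the facts we need about Kohnert polynomials of southwest diagrams, and in Section~\ref{sec:schubert} we do the same for Schubert polynomials. Throughout, $\N=\{0,1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$ and $t^+=\max(t,0)$.

\subsection{Divided differences}\label{sec:operators}

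Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i(x_if),\qquad \omega_k=x_1\cdots x_k,\qquad \omega_0=1 .
\]
We regard $\omega_k$ also as a multiplication operator. It commutes with $\partial_i$ and $\pi_i$ when $i\ne k$. From the definition of $\pi_i$ and the Leibniz formula $\pi_i=1+x_{i+1}\partial_i$, we have
\begin{align}
\omega_{i-1}\pi_i&=\partial_i\omega_i, \label{e:lower}\\
\omega_i\pi_i&=\omega_i+\partial_i\omega_{i+1}. \label{e:upper}
\end{align}

For $1\le j\le n$, define
\[
I_j=\pi_j\pi_{j+1}\cdots\pi_{n-1}:\ \mathbb{Z}[x_1,\ldots,x_{n-1}]\longrightarrow\mathbb{Z}[x_1,\ldots,x_n].
\]
In particular, $I_n$ is the inclusion. The value of $n$ will be clear from the context. For $1\le i<n$ we have
\begin{equation}\label{e:near}
\pi_iI_{i+1}=I_i,\qquad \pi_iI_i=I_i,\qquad \partial_iI_i=0.
\end{equation}
If $O$ stands for either $\partial$ or $\pi$, then
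\begin{equation}\label{e:far}
O_iI_j=I_jO_i\quad(j>i+1),\qquad\qquad O_iI_j=I_jO_{i-1}\quad(j<i).
\end{equation}
For $\pi$, these follow from the braid relations. For $\partial$, they follow from the braid relations together with the expression $I_j=\partial_j\cdots\partial_{n-1}\,x_j\cdots x_{n-1}$.

\subsection{Kohnert polynomials}\label{sec:kohnert}

A \emph{diagram} is a finite set of cells $(r,c)$ with $r,c\ge1$, where rows $r$ are numbered upward and columns $c$ from left to right. Its \emph{weight} lists the number of cells in each row. A \emph{Kohnert move} lowers the rightmost cell of some row to the highest vacant position beneath it in its column. The \emph{Kohnert polynomial} $\kohnert_D$ is the sum of the monomials $x^{\mathrm{wt}(T)}$ over the distinct diagrams $T$ reachable from $D$. Choosing one diagram of each weight gives a basis of the polynomial ring, called a \emph{Kohnert basis} \cite{AS22}. The left justified diagram of weight $a$ gives the Demazure character $\key_a$ \cite{Koh91}.

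We identify a column with the set of rows in which it has cells, and we count columns with multiplicity. A column is \emph{full} if it equals $[k]$ for some $k\geq 1$.

\begin{definition}
A diagram is \emph{southwest} if
\begin{equation}\label{e:sw}
C\cap[\max B]\subseteq B
\end{equation}
whenever $B$ is a nonempty column lying to the left of a column $C$.
\end{definition}

These are the demazure diagrams of \cite{AS22}. With rows numbered downward, they are the northwest diagrams of \cite{RS98,AABE23}. The property is preserved by deleting a column, by adjoining a full column on the left, and by inserting or deleting an empty row.

By \cite{AABE23}, the Kohnert polynomial of a southwest diagram is the character of its flagged Schur module. This character does not depend on the order of the columns, and it satisfies Magyar's recurrence. We use the following cases of that recurrence.

\begin{theorem}[\cite{Mag98,AABE23}]\label{thm:recurrence}
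Let $D$ be a southwest diagram with no cells above row $n$.
\begin{enumerate}
\item If $D'$ is obtained by deleting a column equal to $[k]$, then $\kohnert_D=\omega_k\kohnert_{D'}$.
\item If row $j\leq n$ is empty, and $D'$ is obtained by lowering all higher rows by one, then $\kohnert_D=I_j\kohnert_{D'}$.
\end{enumerate}
\end{theorem}

For sets $B,C\subseteq[n]$ of the same size, write $B\preceq C$ if $|B\cap[t]|\ge|C\cap[t]|$ for all $t$. Let $P(C)\subset\mathbb{R}^n$ be the convex hull of the indicator vectors of the sets $B\preceq C$. For any diagram $D$, let $P(D)$ be the Minkowski sum of the polytopes $P(C)$ over its columns. Fink, M\'esz\'aros and St.~Dizier showed that $P(D)$ is the Newton polytope of the flagged Schur character of $D$, which gives the following.

\begin{theorem}[\cite{FMS18,AABE23}]\label{thm:newton}
If $D$ is southwest, then the Newton polytope of $\kohnert_D$ is $P(D)$.
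\end{theorem}

\subsection{Schubert polynomials}\label{sec:schubert}

We index Schubert polynomials by Lehmer codes. The permutation $w$ with code $a$ and its \emph{Rothe diagram} are built together. Among the positive integers other than $w_1,\ldots,w_{i-1}$, the first $a_i$ are the columns of the cells in row $i$, and the next one is $w_i$. Rothe diagrams are southwest, and their Kohnert polynomials are the Schubert polynomials $\schubert_a$ \cite{KP04,AABE23}. For $a\in\N^n$ we have the standard identities \cite{Mac91}
\begin{equation}\label{e:code}
\omega_n\schubert_a=\schubert_{a+(1^n)},\qquad
\partial_i\schubert_a=\schubert_{(\ldots,a_{i-1},\,a_{i+1},\,a_i-1,\,a_{i+2},\ldots)}\quad\text{if }a_i>a_{i+1}.
\end{equation}

A polynomial is \emph{Schubert positive} if it is a nonnegative integer combination of Schubert polynomials. Bergeron and Sottile proved that splitting the variables into two subsequences expands a Schubert polynomial nonnegatively into products of Schubert polynomials. We need the case in which one subsequence is a single variable.

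\begin{theorem}[{\cite[Section~4.5]{BS98}}]\label{thm:BS}
If $f$ is Schubert positive, then the coefficient of $x_r^m$ in $f$ is Schubert positive as a polynomial in $x_1,\ldots,x_{r-1},x_{r+1},\ldots$, taken in this order.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hybrid bases}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{sec:hybrid} we define the hybrid polynomials and show that they form Kohnert bases. In Section~\ref{sec:positive} we state their positivity properties, which we prove together in Section~\ref{sec:induction}.

\subsection{Hybrid polynomials}\label{sec:hybrid}

Demazure characters are generated from $1$ by inserting empty rows and adjoining columns that meet every row. Schubert polynomials turn out to be generated in the same way, except that an empty row $j$ must be accompanied by a new column $[j-1]$. We interpolate by allowing a prescribed number of empty rows to go unaccompanied.

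An \emph{allowance} is a sequence $d=(d_0,d_1,d_2,\ldots)$ of nonnegative integers. We compare allowances entrywise. We write $e_k$ for the sequence with $1$ in position $k$ and $0$ elsewhere, and we adopt the convention that $d-e_k=d$ when $d_k=0$. For $j\ge1$, set
\[
d/j=\bigl(d_0,\ldots,d_{j-2},\ (d_{j-1}-1)^++d_j,\ d_{j+1},d_{j+2},\ldots\bigr),
\qquad
J_j^d=\begin{cases}\omega_{j-1}I_j&\text{if }d_{j-1}=0,\\ I_j&\text{if }d_{j-1}>0.\end{cases}
\]

\begin{definition}
The sets $\basis_n(d)\subset\mathbb{Z}[x_1,\ldots,x_n]$ of \emph{hybrid polynomials} are given by $\basis_0(d)=\{1\}$ and
\[
\basis_n(d)=\bigl\{\omega_n^m\,J_j^d\,g\ \big|\ m\ge0,\ 1\le j\le n,\ g\in\basis_{n-1}(d/j)\bigr\}.
\]
Let $\cone_n(d)$ be the set of nonnegative integer combinations of elements of $\basis_n(d)$.
\end{definition}

By induction, $\basis_n(d)$ depends only on $d_0,\ldots,d_{n-1}$. By Theorem~\ref{thm:recurrence}, each hybrid polynomial is the Kohnert polynomial of a southwest diagram. The weight of that diagram is the least exponent of the polynomial in dominance order, so we may call it the weight of the polynomial.

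\begin{proposition}\label{prop:basis}
For each $a\in\N^n$ there is exactly one element $\hybrid^d_a\in\basis_n(d)$ of weight $a$. Moreover, $\basis_{n-1}(d)\subseteq\basis_n(d)$. In particular, the hybrid polynomials for $d$ form a Kohnert basis.
\end{proposition}

\begin{proof}
We show by induction on $n$ that an element of weight $a$ exists, is unique, and can be written as $\omega_n^mJ_j^dg$ with $j$ the first position at which $a$ is minimal. If $\omega_n^mJ_j^dg$ has weight $a$, then $m=a_j=\min a$. When $j$ is the first such position, exactly one weight for $g$ produces $a$, and this weight determines $g$.

It remains to treat an expression in which the first minimal position is some $i<j$. In this case $d_{j-1}>0$, and by induction $g=J_i^{d/j}h$ with $h\in\basis_{n-2}((d/j)/i)$. The definitions give
\[
(d/j)_{i-1}=d_{i-1},\qquad (d/i)_{j-2}\ge d_{j-1}>0,\qquad (d/j)/i=(d/i)/(j-1).
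\]
By \eqref{e:far} and $\pi_{n-1}h=h$, we have $I_jI_ih=I_iI_{j-1}h$. Hence $J_j^dg=J_i^d\,J_{j-1}^{d/i}h$, which has the required form.

The inclusion is clear for $n=1$. For $n\ge2$, let $g=\omega_{n-1}^mJ_j^dh$ belong to $\basis_{n-1}(d)=\basis_{n-1}(d/n)$. If $m>0$, then $g$ equals $J_n^dg$ or $J_n^d(g/\omega_{n-1})$. If $m=0$, then $h\in\basis_{n-1}(d/j)$ by induction, and $J_j^dh$ is the same in $n$ variables as in $n-1$ because $\pi_{n-1}h=h$.
\end{proof}

For example, take $a=(2,0,0,2)$. Figure~\ref{fig:hybrid} shows diagrams for the three polynomials
\[
\hybrid^d_{(2,0,0,2)}=
\begin{cases}
\key_{(2,0,0,2)}+\key_{(3,0,0,1)}+\key_{(4,0,0,0)}&\text{if }(d_1,d_2)=(0,0),\\
\key_{(2,0,0,2)}+\key_{(3,0,0,1)}&\text{if }(d_1,d_2)=(1,0),\\
\key_{(2,0,0,2)}&\text{if }(d_1,d_2)=(2,0).
\end{cases}
\]

\begin{figure}[ht]
\[
\begin{array}{|cccc}\cdot&\cdot&\times&\times\\ \cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot\\ \times&\times&\cdot&\cdot\\\hline\end{array}
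\qquad\qquad
\begin{array}{|ccc}\cdot&\times&\times\\ \cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot\\ \times&\times&\cdot\\\hline\end{array}
\qquad\qquad
\begin{array}{|cc}\times&\times\\ \cdot&\cdot\\ \cdot&\cdot\\ \times&\times\\\hline\end{array}
\]
\caption{\label{fig:hybrid}Diagrams for three hybrid polynomials of weight $(2,0,0,2)$.}
\end{figure}

\begin{proposition}\label{prop:ends}
If every entry of $d$ is positive, then $\hybrid_a^d=\key_a$. If $d=0$, then $\hybrid_a^d=\schubert_a$.
\end{proposition}

\begin{proof}
If every entry of $d$ is positive, then the same holds for $d/j$, and the recursion builds left justified diagrams. If $d=0$, then $d/j=0$, and \eqref{e:lower} gives $J_j^d=\partial_j\cdots\partial_{n-1}\omega_{n-1}$. By \eqref{e:code}, this operator sends Schubert polynomials in $n-1$ variables to Schubert polynomials in $n$ variables, and $\omega_n$ preserves the latter.
\end{proof}

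\subsection{Positivity properties}\label{sec:positive}

The following theorem is the main tool of the paper.

\begin{theorem}\label{thm:pieri}
For every $n$ and every allowance $d$, we have
\begin{align}
\cone_n(d)&\subseteq\cone_n(d') &&\text{if } d\le d', \tag{M}\\
\omega_k\,\cone_n(d)&\subseteq\cone_n(d-e_k) &&\text{if } 0\le k\le n, \tag{A}\\
\omega_k\,\cone_n(d)&\subseteq\cone_n(d-e_{k-1}) &&\text{if } 1\le k\le n. \tag{B}
\end{align}
In particular, multiplication by $\omega_k$ preserves $\cone_n(d)$.
\end{theorem}

For example, $\key_{(1,0,2)}$ belongs to $\cone_3(e_1)$ and is not Schubert positive. As (B) predicts, we have
\[
x_1x_2\,\key_{(1,0,2)}=\schubert_{(2,1,2)}+\schubert_{(2,3,0)}.
\]

The induction requires three companion statements.

\begin{theorem}\label{thm:operators}
For every $n$ and every allowance $d$, we have
\begin{equation}\tag{U}
\cone_n(d)\subseteq\cone_n(d-e_p+e_{p+1})\qquad\text{if } d_p\ge2.
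\end{equation}
Moreover, if $1\le i<n$ and $d'$ agrees with $d$ outside positions $i-1$ and $i$, then
\begin{align}
\partial_i\,\cone_n(d)&\subseteq\cone_n(d') &&\text{if } d_i=0\text{ and } d'_{i-1}+d'_i=d_{i-1}, \tag{D}\\
\pi_i\,\cone_n(d)&\subseteq\cone_n(d') &&\text{if } d_i\le1,\ d'_{i-1}\ge1\text{ and } d'_{i-1}+d'_i\ge d_{i-1}+d_i. \tag{P}
\end{align}
\end{theorem}

\subsection{Proof of positivity}\label{sec:induction}

We prove the six statements together by induction on $n$. They are trivial for $n=0$. For the rest of this section, fix $n\ge1$ and assume that all six hold in $n-1$ variables for all allowances.

The monomial $\omega_n$ commutes with each operator in question and preserves each cone $\cone_n(d')$. It is therefore enough to check each statement on a polynomial
\[
f=J_j^d\,g,\qquad g\in\cone_{n-1}(d/j).
\]

\begin{proof}[Proof of \textup{(M)}]
We have $d/j\le d'/j$, and $f$ equals either $J_j^{d'}g$ or $J_j^{d'}(\omega_{j-1}g)$. By induction, both $g$ and $\omega_{j-1}g$ lie in $\cone_{n-1}(d'/j)$.
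\end{proof}

\begin{proof}[Proof of \textup{(U)}]
Let $d'=d-e_p+e_{p+1}$. Suppose first that $j=p+2$ and $d_{p+1}=0$. Then $f=J_j^{d'}(\omega_{p+1}g)$ and $d'/j=d/j-e_p$, so (B) applies to $g$.

In every other case $J_j^{d'}=J_j^d$. If $j=p+1$, then $d'/j=d/j$. If $j\ne p+1$, then $d'/j$ arises from $d/j$ by moving one unit from an entry that is at least $2$ to the next entry, so (U) applies to $g$.
\end{proof}

\begin{proof}[Proof of \textup{(D)} and \textup{(P)}]
Let $O$ denote $\partial$ or $\pi$, respectively. Suppose that $j\notin\{i,i+1\}$. Then $J_j^d=J_j^{d'}$, and \eqref{e:far} gives $O_if=J_j^{d'}O_{i'}g$, where $i'=i$ if $j>i+1$ and $i'=i-1$ if $j<i$. The sequences $d/j$ and $d'/j$ agree outside positions $i'-1$ and $i'$. In these positions they read
\[
(d_{i-1}+c,\ d_i)\qquad\text{and}\qquad(d'_{i-1}+c,\ d'_i),
\]
where $c=(d_{i-2}-1)^+$ if $j=i-1$ and $c=0$ otherwise. Thus the hypothesis is inherited, and $O_{i'}g\in\cone_{n-1}(d'/j)$.

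We now finish (D). If $j=i$, then $\partial_if=0$ by \eqref{e:near}. If $j=i+1$, then
\[
\partial_if=\partial_i\omega_iI_{i+1}g=\omega_{i-1}I_ig .
\]
When $d'_{i-1}=0$, this is $J_i^{d'}g$, and $d'/i=d/j$. When $d'_{i-1}>0$, it is $J_i^{d'}(\omega_{i-1}g)$, and $d'/i=d/j-e_{i-1}$, so (A) applies to $g$.

To finish (P), note that $J_i^{d'}=I_i$. Let $j\in\{i,i+1\}$. By \eqref{e:near}, we have $\pi_if=I_ig'$, where $g'=\omega_{j-1}g$ if $d_{j-1}=0$ and $g'=g$ otherwise. We claim that
\[
g'\in\cone_{n-1}\bigl(d_0,\ldots,d_{i-2},\ (d_{i-1}+d_i-1)^+,\ d_{i+1},\ldots\bigr).
\]
If $d_{j-1}>0$, then the displayed allowance is $d/j$; for $j=i+1$ this uses $d_i=1$. If $d_{j-1}=0$, then it is $d/j-e_{i-1}$, and the claim follows from (A) when $j=i$ and from (B) when $j=i+1$. The displayed allowance is at most $d'/i$, so $g'\in\cone_{n-1}(d'/i)$ by (M).
\end{proof}

The central case of (A) and (B) is $k=j$, where $\omega_k$ fails to commute with the first factor of $I_j$. To handle it, define
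\[
d*j=(d_0,\ldots,d_{j-2},\ d_{j-1}+d_j,\ d_{j+1},\ldots).
\]

\begin{lemma}\label{lem:central}
For every allowance $d$ and every $1\le j\le n$, we have $\omega_jI_j\,\cone_{n-1}(d*j)\subseteq\cone_n(d)$.
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $j=n$, we have $\cone_{n-1}(d*n)=\cone_{n-1}(d)\subseteq\cone_n(d)$ by Proposition~\ref{prop:basis}. For $j<n$ and $g\in\cone_{n-1}(d*j)$, equation \eqref{e:upper} gives
\begin{equation}\label{e:split}
\omega_jI_jg=\omega_jI_{j+1}g+\partial_j\bigl(\omega_{j+1}I_{j+1}g\bigr).
\end{equation}
Let $c$ be obtained from $d$ by replacing the pair $(d_{j-1},d_j)$ with $(d_{j-1}+d_j,0)$. Then $c*(j+1)=d*j$, so $\omega_{j+1}I_{j+1}g\in\cone_n(c)$. By (D), the second term of \eqref{e:split} lies in $\cone_n(d)$.

If $d_j=0$, then the first term is $J_{j+1}^dg$, and $d/(j+1)=d*j$. If $d_j>0$, then the first term is $J_{j+1}^d(\omega_jg)$. Apply (U) to $g$ a total of $d_j-1$ times, and then multiply by $\omega_j$ using (B). In positions $j-1$ and $j$, the allowance changes as follows:
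\[
(d_{j-1}+d_j,\ d_{j+1})\ \longrightarrow\ (d_{j-1}+1,\ d_j-1+d_{j+1})\ \longrightarrow\ (d_{j-1},\ d_j-1+d_{j+1}).
\]
Hence $\omega_jg\in\cone_{n-1}(d/(j+1))$. In both cases the first term lies in $\cone_n(d)$.
\end{proof}

\begin{proof}[Proof of \textup{(A)} and \textup{(B)}]
Let $d'=d-e_l$, where $l=k$ for (A) and $l=k-1$ for (B). We must show that $\omega_kf\in\cone_n(d')$.

\emph{Case 1: $k<j$.} If $l=j-1$ and $d_{j-1}=1$, then $\omega_kf=J_j^{d'}g$ and $d'/j=d/j$. Otherwise $\omega_kf=J_j^{d'}(\omega_kg)$ and $d/j-e_l\le d'/j$, so induction applies.

\emph{Case 2: $k\ge j$ and $d_{j-1}=0$.} By \eqref{e:lower},
\[
\omega_kf=\omega_k\,\omega_{j-1}\pi_j\cdots\pi_{k-1}I_kg=\partial_j\cdots\partial_{k-1}\ \omega_kI_k(\omega_{k-1}g).
\]
Here $d/j$ and $d'/j$ are obtained by deleting the zero in position $j-1$. If $l\ge j$, then $d'/j=d/j-e_{l-1}$, and otherwise $d'=d$. In either case $\omega_{k-1}g\in\cone_{n-1}(d'/j)$ by induction.

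For $j\le i\le k$, let $c^i$ be obtained from $d'/j$ by inserting a zero in position $i-1$. Then $c^k*k=d'/j$ and $c^j=d'$. Lemma~\ref{lem:central} places $\omega_kI_k(\omega_{k-1}g)$ in $\cone_n(c^k)$. By (D), we have $\partial_i\cone_n(c^{i+1})\subseteq\cone_n(c^i)$ for $j\le i<k$, which completes this case.

\emph{Case 3: $k\ge j$ and $d_{j-1}>0$.} Now
\[
\omega_kf=\pi_j\cdots\pi_{k-1}\ \omega_kI_kg.
\]
If $k=j$, then $d/j\le d'*j$, so (M) and Lemma~\ref{lem:central} suffice. Suppose that $k>j$. Write $u=d/j$, put $b_{k-1}=d_k-d'_k\in\{0,1\}$, and put $b_i=1$ for $j\le i<k-1$. Since $d'$ is obtained by lowering at most one of $d_{k-1}$ and $d_k$, we have
\begin{equation}\label{e:slack}
1+d'_i\ge d_i+b_i\qquad(j\le i<k).
\end{equation}
Define $c^j=d'$ and
\[
c^i=(u_0,\ldots,u_{i-2},\ b_{i-1},\ d'_i,d'_{i+1},\ldots)\qquad(j<i\le k).
\]
Then $c^k*k=u$, so $\omega_kI_kg\in\cone_n(c^k)$ by Lemma~\ref{lem:central}. Passing from $c^{i+1}$ to $c^i$ changes only positions $i-1$ and $i$, by
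\[
(d_i,\,b_i)\longrightarrow(1,\,d'_i)\quad\text{if }i>j,\qquad\qquad
(d_{j-1}-1+d_j,\,b_j)\longrightarrow(d_{j-1},\,d'_j)\quad\text{if }i=j.
\]
By \eqref{e:slack}, each change satisfies the hypothesis of (P). Therefore $\pi_i\cone_n(c^{i+1})\subseteq\cone_n(c^i)$ for $j\le i<k$, and so $\omega_kf\in\cone_n(d')$.
\end{proof}

This completes the induction and proves Theorems~\ref{thm:pieri} and~\ref{thm:operators}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schubert expansions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{sec:covered} we state the classification. We derive its sufficiency from Theorem~\ref{thm:pieri} in Section~\ref{sec:sufficient}. In Section~\ref{sec:necessary} we prove its necessity by passing to a face of the Newton polytope.

\subsection{Covered diagrams}\label{sec:covered}

The obstruction to positivity lies in the vacant positions between two cells of a column.

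\begin{definition}\label{def:covered}
A \emph{gap} of a diagram $D$ is a triple $(C,p,j)$, where $C$ is a column of $D$ and $p<j$ are rows such that
\[
p\in C,\qquad C\cap\{p+1,\ldots,j\}=\varnothing,\qquad \max C>j.
\]
A column $B$ of $D$ \emph{covers} this gap if $C\cap[p]\subseteq B\subseteq[j]$. Let $N(C,p,j)$ be the number of such columns. The diagram is \emph{$d$-covered} if every gap satisfies
\begin{equation}\label{e:covered}
j-p\ \le\ N(C,p,j)+d_p+d_{p+1}+\cdots+d_{j-1}.
\end{equation}
It is \emph{covered} if it is $d$-covered for $d=0$.
\end{definition}

Note that a gap need not extend all the way to the next cell of its column. For example, each of the first two diagrams in Figure~\ref{fig:covered} has exactly one gap, namely $(\{2,3,5\},3,4)$. No column covers it in the first diagram, while $\{2,3\}$ covers it in the second. In the third diagram, the column $\{1,4\}$ has gaps with $j=2$ and $j=3$, covered once and twice respectively, and the gap of $\{1,3,4\}$ is covered by $\{1,2\}$.

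\begin{figure}[ht]
\[
\begin{array}{|ccc}\cdot&\times&\cdot\\ \cdot&\cdot&\cdot\\ \cdot&\times&\times\\ \times&\times&\cdot\\ \cdot&\cdot&\cdot\\\hline\end{array}
\qquad\qquad
\begin{array}{|ccc}\cdot&\times&\cdot\\ \cdot&\cdot&\cdot\\ \times&\times&\times\\ \times&\times&\cdot\\ \cdot&\cdot&\cdot\\\hline\end{array}
\qquad\qquad
\begin{array}{|cccc}\cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&\times&\times\\ \cdot&\times&\times&\cdot\\ \times&\times&\cdot&\cdot\\ \times&\times&\times&\times\\\hline\end{array}
\]
\caption{\label{fig:covered}Three southwest diagrams, of which the last two are covered.}
\end{figure}

\begin{theorem}\label{thm:main}
Let $D$ be a southwest diagram with no cells above row $n$, and let $d$ be an allowance. The following are equivalent:
\begin{enumerate}
\item $D$ is $d$-covered;
\item $\kohnert_D$ expands nonnegatively in the hybrid basis $\{\hybrid_a^d\}$;
\item some polynomial in $\cone_n(d)$ has the same Newton polytope as $\kohnert_D$.
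\end{enumerate}
In particular, $\kohnert_D$ is Schubert positive if and only if $D$ is covered.
\end{theorem}

For example, the Kohnert polynomial of the third diagram in Figure~\ref{fig:covered} is
\[
x_1^2x_2^2x_3\,\key_{(2,0,1,2)}=\schubert_{(4,2,2,2)}+\schubert_{(4,2,3,1)}+\schubert_{(4,3,1,2)}+\schubert_{(4,3,3,0)}+\schubert_{(4,4,1,1)}+\schubert_{(4,4,2,0)}.
\]
If every entry of $d$ is positive, then \eqref{e:covered} always holds, which agrees with the Demazure positivity proved in \cite{Ass22}. The single column $[p]\cup\{p+2\}$ is $d$-covered exactly when $d_p>0$. Thus sequences $(d_1,d_2,\ldots)$ with different sets of zeros give different bases, and there are uncountably many hybrid bases.

\subsection{Covered diagrams are positive}\label{sec:sufficient}

Statements (A) and (B) offer two uses for a full column. The next lemma shows that a southwest diagram never needs both at once.

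\begin{lemma}\label{lem:strip}
Let $D$ be southwest and $d$-covered, and let $D'$ be obtained by deleting a full column $[k]$. Then $D'$ is $(d+e_k)$-covered or $(d+e_{k-1})$-covered.
\end{lemma}

\begin{proof}
The two diagrams have the same gaps, and $[k]$ covers $(C,p,j)$ exactly when $p\le k\le j$. Adding $e_k$ compensates for its loss unless $j=k$, and adding $e_{k-1}$ compensates unless $p=k$. So if the lemma fails, then $D$ has gaps $(C_1,p,k)$ and $(C_2,k,j)$ for which \eqref{e:covered} is an equality.

We have $k\in C_2\setminus C_1$ and $k<\max C_1$, so \eqref{e:sw} forces $C_1$ to lie to the right of $C_2$. By \eqref{e:sw} again, $C_1$ has no cells in rows $k+1,\ldots,j$. Therefore $(C_1,p,j)$ is a gap.

Let $B$ cover this gap. If $B\subseteq[k]$, then $B$ covers $(C_1,p,k)$. Otherwise $k<\max B\le j$, so $\max B$ is smaller than $\max C_2$ and does not belong to $C_2$. Then $B$ lies to the left of $C_2$, contains $C_2\cap[k]$, and covers $(C_2,k,j)$. The column $[k]$ covers both of the shorter gaps, so
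\[
N(C_1,p,j)\le N(C_1,p,k)+N(C_2,k,j)-1=j-p-(d_p+\cdots+d_{j-1})-1 .
\]
This contradicts \eqref{e:covered}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $D$ is southwest, $d$-covered, and has no cells above row $n$, then $\kohnert_D\in\cone_n(d)$.
\end{proposition}

\begin{proof}
We induct on the sum of $n$ and the number of nonempty columns. If $D$ is empty, then $\kohnert_D=1\in\cone_n(d)$. If $D$ has a full column, then the result follows from Theorem~\ref{thm:recurrence}(1), Lemma~\ref{lem:strip}, and either (A) or (B).

Otherwise, let $C_0$ be the leftmost nonempty column and let $j$ be the lowest row that it misses. Since $j<\max C_0$, row $j$ is empty by \eqref{e:sw}. If $j\ge2$, then $(C_0,j-1,j)$ is a gap. Only a full column could cover it, so $d_{j-1}>0$. Since also $\omega_0=1$, we have $J_j^d=I_j$ in all cases. Hence $\kohnert_D=J_j^d\kohnert_{D'}$, where $D'$ is obtained by deleting row $j$.

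It remains to check that $D'$ is $(d/j)$-covered. Each gap of $D'$ comes from a gap $(C,p,t)$ of $D$ with $p,t\ne j$, and it has the same covers. If $t<j$ or $p>j$, then inequality \eqref{e:covered} is unchanged. If $p<j<t$, then $d_{j-1}>0$, and both sides decrease by one.
\end{proof}

\subsection{Positive diagrams are covered}\label{sec:necessary}

Call a diagram $E$, not necessarily southwest, \emph{realizable} if $P(E)$ is the Newton polytope of a Schubert positive polynomial. We give one numerical test for realizability and two operations that preserve it.

\begin{lemma}\label{lem:test}
If $E$ is realizable and has weight $a$, then $E$ has at least as many nonempty columns as the Rothe diagram with code $a$.
\end{lemma}

\begin{proof}
Let $f$ be Schubert positive with Newton polytope $P(E)$. The point $a$ lies in $P(E)$ and is dominated by every point of $P(E)$, so it is a vertex. Thus $x^a$ occurs in some Schubert summand $\schubert_b$ of $f$, and $a$ dominates $b$. Since $b\in P(E)$, we have $b=a$.

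For any diagram, the maximum of the first coordinate on its polytope is the number of its nonempty columns. The lemma now follows from Theorem~\ref{thm:newton} and the inequality $\deg_{x_1}\schubert_a\le\deg_{x_1}f$.
\end{proof}

The two operations are contraction and deletion of Schubert matroids, applied to all columns at once.

\begin{definition}
To \emph{contract} row $r$, remove from each column its smallest element that is at least $r$, if it has one. To \emph{drop} row $r$, replace $r$, in each column that contains it, by the highest vacant row below $r$; if there is no such row, just remove $r$. In both cases row $r$ becomes empty and is then discarded.
\end{definition}

When applying several operations in turn, we refer to the remaining rows by their original labels.

\begin{lemma}\label{lem:minors}
Contracting or dropping a row of a realizable diagram gives a realizable diagram.
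\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BS}, the coefficients of the highest and lowest powers of $x_r$ in a Schubert positive polynomial are Schubert positive. Their Newton polytopes are the faces on which the $r$th coordinate is largest and smallest, with that coordinate omitted. Such faces are additive under Minkowski sum. So it suffices to show, for a single column $C$, that these two faces of $P(C)$ are the polytopes of the contracted and dropped columns.

If $C\subseteq[r-1]$, then no $B\preceq C$ contains $r$, and both claims are clear. Otherwise, let $s$ be the least element of $C$ with $s\ge r$. For $r\notin B$, we have $B\cup\{r\}\preceq C$ if and only if $B\preceq C\setminus\{s\}$. Indeed, the defining inequalities differ only for $r\le t<s$, and in both systems these follow from the inequality for $t=r-1$. This proves the claim for contraction.

The claim for dropping is immediate if $r\notin C$. It is also immediate if $[r]\subseteq C$, since then every $B\preceq C$ contains $[r]$. In the remaining case, let $v$ be the highest vacant row below $r\in C$. If $B\preceq C$ and $r\notin B$, then for $v\le t<r$ we have
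\[
|B\cap[t]|\ \ge\ |C\cap[r]|-(r-1-t)\ =\ |C\cap[t]|+1 .
\]
Thus $B\preceq(C\setminus\{r\})\cup\{v\}$. The converse holds by transitivity.
\end{proof}

\begin{proposition}\label{prop:necessary}
Every realizable southwest diagram is covered.
\end{proposition}

\begin{proof}
Suppose that $D$ is southwest and has a gap with $N(C,p,j)<j-p$. Choose such a gap with $g=j-p$ minimal, and then, for these $p$ and $j$, with $C$ as far right as possible. Let $q$ be the least element of $C$ above $j$.

Call a column of $D$ \emph{heavy} if it contains $C\cap[p]$, and let $h$ be the number of heavy columns. We first observe that every heavy column $B$ that does not cover the gap meets $\{j+1,\ldots,q\}$. Such a column has $\max B>j$. If it lay to the right of $C$, then $B\cap[j]=C\cap[p]$ by \eqref{e:sw}, and $(B,p,j)$ would be a gap with the same covers, contrary to our choice. So $B$ is $C$ or lies to its left, and either $\max B\le q$ or $q\in B$.

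We now reduce $D$ to a diagram $E$ on rows $p,\ldots,j+1$ in three steps.

\emph{Step 1.} Contract the rows above $q$, from the top down. This replaces each column $B$ by $B\cap[q]$.

\emph{Step 2.} For $r=p-1,p-2,\ldots,1$, contract row $r$ if $r\in C$, and drop it otherwise. A heavy column contains each contracted row when its turn comes, so its cells in rows $p,\ldots,q$ are unaffected.

We claim that every other column $B$ becomes $\varnothing$ or $\{q\}$. If $B$ lies to the left of $C$, then $B\subseteq[p-1]$ by \eqref{e:sw}, and $B$ becomes empty. If $B$ lies to the right of $C$, then $B\cap[q]\subseteq C$. So the drops do not affect $B$, and it becomes a subset of $\{p,q\}$. Let $r$ be the largest element of $C\cap[p]$ missing from $B$. Either $r=p$, or the contraction of row $r$ removes $p$ from $B$. This proves the claim. Let $s$ be the number of columns that have become $\{q\}$.

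\emph{Step 3.} Drop rows $q,q-1,\ldots,j+2$ in this order. A column with no cell above row $j$ is unchanged, and every other column ends with a cell in row $j+1$. The column $C$ becomes $\{p,j+1\}$, and each column $\{q\}$ becomes $\{j+1\}$.

The resulting diagram $E$ has $h+s$ nonempty columns. Write its weight as $a=(a_0,a_1,\ldots,a_{g+1})$, where $a_t$ counts the cells in row $p+t$. By the observation above,
\begin{equation}\label{e:top}
a_0=h,\qquad a_{g+1}=h-N(C,p,j)+s\ \ge\ h-g+s+1 .
\end{equation}
For $1\le t\le g$, only heavy columns meet row $p+t$, and $C$ does not. By the minimality of $g$, at least $t-1$ further heavy columns lie in $[p+t-1]$, and these do not meet it either. Hence
\begin{equation}\label{e:middle}
a_t\le h-t\qquad(1\le t\le g).
\end{equation}

Let $w_0w_1w_2\cdots$ be the permutation with code $a$. Then $w_0=h+1$, and the first row of its Rothe diagram occupies columns $1,\ldots,h$. If $t\le g$ and $w_1,\ldots,w_{t-1}\le h$, then $h-t+1$ values in $[h]$ remain unused, so \eqref{e:middle} gives $w_t\le h$. It follows that only $h-g$ of the first $h$ columns are available to the last row. By \eqref{e:top}, that row has at least $s+1$ cells beyond column $h$.

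The Rothe diagram therefore has at least $h+s+1$ nonempty columns. By Lemma~\ref{lem:test}, $E$ is not realizable, and by Lemma~\ref{lem:minors}, neither is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basis}, statement (2) says that $\kohnert_D\in\cone_n(d)$. So (1) implies (2) by Proposition~\ref{prop:sufficient}, and (2) implies (3).

Suppose that $f\in\cone_n(d)$ has the same Newton polytope as $\kohnert_D$, and fix a gap $(C,p,j)$. Set
\[
\Omega=\prod_{0\le k<j}\omega_k^{d_k}\ \prod_{j\le k<n}\omega_{k+1}^{d_k}.
\]
Applying (A) to the first product and (B) to the second gives $\Omega f\in\cone_n(0)$. Thus $\Omega f$ is Schubert positive by Proposition~\ref{prop:ends}.

Adjoin to the left of $D$ one column $[k]$ for each factor $\omega_k$ of $\Omega$ with $k\ge1$. The new diagram is southwest and has Kohnert polynomial $\Omega\kohnert_D$, so it is realizable by Theorem~\ref{thm:newton}. By Proposition~\ref{prop:necessary}, it is covered. Exactly $d_p+\cdots+d_{j-1}$ of the new columns cover $(C,p,j)$, which gives \eqref{e:covered}. Hence (3) implies (1).
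\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications of the classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We apply Theorem~\ref{thm:main} to skew shapes in Section~\ref{sec:skew} and to dominant multiples of Demazure characters in Section~\ref{sec:twist}.

\subsection{Skew polynomials}\label{sec:skew}

Say that a diagram is a \emph{skew shape} if each nonempty row $i$ is an interval of columns $[l_i,r_i]$, and both $l_i$ and $r_i$ weakly increase with $i$. Empty rows may occur anywhere. Skew shapes are southwest.

\begin{theorem}\label{thm:skew}
The Kohnert polynomial of a skew shape is Schubert positive if and only if
\[
l_q-l_p\ \ge\ q-p-1
\]
whenever $p<q$ are consecutive nonempty rows that share a column.
\end{theorem}

\begin{proof}
A column that meets two rows meets every nonempty row between them. So the gaps are the triples $(C,p,j)$ with $p<j<q$, where $p<q$ are consecutive nonempty rows and $C$ meets both. A cover of such a gap meets row $p$ and misses row $q$, so it is one of the columns $l_p,\ldots,l_q-1$. Conversely, each of these columns ends in row $p$ and lies to the left of $C$, so it covers the gap by \eqref{e:sw}. Thus $N(C,p,j)=l_q-l_p$, and the strongest inequality \eqref{e:covered} is the one with $j=q-1$.
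\end{proof}

The \emph{skew polynomial} of a weak composition $a$ \cite{AS22} is the Kohnert polynomial of a skew shape of weight $a$ in which consecutive nonempty rows $p<q$ satisfy
\[
l_q-l_p=(a_p-a_q)^++(q-p-1).
\]
Theorem~\ref{thm:skew} therefore gives the conjecture of Assaf and Searles.

\begin{corollary}
Every skew polynomial is Schubert positive.
\end{corollary}

The theorem also explains the term $q-p-1$ in their construction. When $a_p\le a_q$ and the two rows overlap, any smaller shift destroys Schubert positivity.

\subsection{Dominant multiples of Demazure characters}\label{sec:twist}

For a partition $\mu$, the product $x^\mu\key_a$ is the character of a Demazure module tensored with a dominant weight. It is always a nonnegative sum of Demazure characters. We can now say exactly when it is Schubert positive.

\begin{theorem}\label{thm:twist}
Let $\mu$ be a partition and $a$ a weak composition. Then $x^\mu\key_a$ is Schubert positive if and only if
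\[
j-p\ \le\ \mu_p-\mu_{j+1}+\Bigl(\min\{a_i\mid i\le p,\ a_i\ge t\}-\max_{i>j}a_i\Bigr)^{+}
\]
for all $p<j$ and all integers $t$ with $\displaystyle\max_{p<i\le j}a_i<t\le\min\Bigl(a_p,\ \max_{i>j}a_i\Bigr)$.
\end{theorem}

\begin{proof}
The left justified diagram of weight $a$ has columns $C_t=\{i\mid a_i\ge t\}$ for $t\ge1$. Adjoining $\mu_k-\mu_{k+1}$ columns $[k]$ on the left, for each $k$, gives a southwest diagram with Kohnert polynomial $x^\mu\key_a$. Its gaps are the triples $(C_t,p,j)$ with $t$ in the stated range.

The adjoined columns that cover such a gap are those with $p\le k\le j$, and there are $\mu_p-\mu_{j+1}$ of them. The column $C_u$ covers it exactly when
\[
\max_{i>j}a_i<u\le\min\{a_i\mid i\le p,\ a_i\ge t\}.
\]
The result follows from Theorem~\ref{thm:main}.
\end{proof}

For example, $x^\mu\key_{(1,0,0,1)}$ is Schubert positive if and only if $\mu_1-\mu_3\ge1$ and $\mu_1-\mu_4\ge2$. Thus $x_1^2$ and $x_1^2x_2^2$ both make it Schubert positive, while no power of $x_1x_2x_3$ does.

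Finally, we determine the dominant monomials that work for all Demazure characters at once.

\begin{corollary}
Let $\mu$ be a partition with at most $n$ parts. Then $x^\mu\key_a$ is Schubert positive for every $a\in\N^n$ if and only if $\mu_p-\mu_q\ge q-p-1$ for all $1\le p<q\le n$.
\end{corollary}

\begin{proof}
Every gap has $j<n$, so these inequalities suffice by Theorem~\ref{thm:twist}. Conversely, the inequality for $q=p+1$ always holds. For $q>p+1$, let $a$ be the indicator vector of $\{p,q\}$, and apply Theorem~\ref{thm:twist} with $j=q-1$ and $t=1$.
\end{proof}

\end{document}
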